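\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\subjclass[2020]{Primary 13P10, 16E05; Secondary 13D45, 14F10, 14B05.}
\keywords{Extremal Betti numbers, squarefree initial ideals, Weyl algebra, Du Bois singularities, Lagrangian subvarieties}

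\begin{document}
\title[Left ideals and Lagrangian singularities]{On the extremal Betti numbers of left ideals and the depth of Lagrangian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Herzog's conjecture on squarefree initial ideals to left ideals in all algebras of solvable type, and prove it in this generality. We show that Bernstein's inequality holds for the depth of squarefree and of Du Bois characteristic schemes, and that log canonical Lagrangian subvarieties of smooth symplectic varieties are Cohen--Macaulay.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $I$ a graded ideal of $S=K[x_1,\ldots,x_n]$. Passing to an initial ideal can only increase the graded Betti numbers, and in general it changes both the projective dimension and the regularity. Herzog conjectured that the extremal Betti numbers do not change when $\ini_<(I)$ is squarefree. The conjecture is stated in the paper \cite{HR} of Herzog and Rinaldo, who confirmed it for one extremal Betti number of the binomial edge ideal of a block graph. Conca and Varbaro \cite{CV} then proved it in general, using work of Koll\'ar and Kov\'acs \cite{KK2}, of Ma, Schwede and Shimomoto \cite{MSS}, and of Dao, De Stefani and Ma \cite{DDM}.

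Gr\"obner bases are equally basic for many noncommutative rings, such as Weyl algebras, enveloping algebras and algebras of quantum matrices. These are algebras of solvable type \cite{KW}. A left ideal $L$ of such an algebra $A$ has an initial ideal in the commutative ring $S$, and it is well known that $\projdim_A A/L\leq\projdim_S S/\ini_<(L)$. One may therefore ask Herzog's question for $L$. The proof in \cite{CV} does not apply, since it treats the degeneration as a family of commutative rings, while $A/L$ is only a module.

In this paper we answer the question. In Theorem~\ref{main} we show: let $L$ be a left ideal in an algebra of solvable type over any field, and assume that $J=\ini_<(L)$ is squarefree. Then, for every $i$, the module $\Ext^i_A(A/L,A)$ has a filtration whose associated graded vector space is $\Ext^i_S(S/J,S)$. In particular $A/L$ and $S/J$ have the same projective dimension, and in the graded case they have the same extremal Betti numbers. For $A=S$ this is the theorem of Conca and Varbaro.

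The theorem has a consequence with no commutative counterpart. Let $D_n$ be the $n$th Weyl algebra in characteristic zero. Bernstein's inequality says that $\dim S/\ini_<(L)\geq n$ for each proper left ideal $L\subset D_n$, and $L$ is called holonomic if equality holds. Corollary~\ref{weyl} states that
\[
\depth S/\ini_<(L)\geq n
\]
whenever $\ini_<(L)$ is squarefree. Thus a squarefree initial ideal of a holonomic ideal is always Cohen--Macaulay. In Theorem~\ref{dmod} we prove the same inequality for $\cD$-modules on a smooth complex variety, when the associated graded module is a vector bundle on a Du Bois scheme. Saito \cite{Sa} showed that the Hodge filtration of a Hodge module has a Cohen--Macaulay associated graded module. In our theorem the module and its good filtration are arbitrary, and the hypothesis concerns only the associated graded module.

The argument needs only a deformation to first order, and this leads back to commutative algebra. Log canonical singularities are in general not Cohen--Macaulay, as cones over abelian surfaces show. Theorem~\ref{coiso} says that a $\mathbb{Q}$-Gorenstein Du Bois coisotropic subscheme of a smooth symplectic variety of dimension $2n$ has depth at least $n$ at every closed point. In particular, log canonical Lagrangian subvarieties are Cohen--Macaulay. We refer to \cite{SvS} for background on Lagrangian singularities.

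As in \cite{KK2} and \cite{CV}, the aim of the proofs is to show that $\Ext$ is flat along the degeneration. We use the known injectivity of the map $\Ext^i_S(S/J,S)\to H^i_J(S)$, due to Musta\c{t}\u{a} \cite{Mu} for squarefree monomial ideals and to \cite{MSS} for Du Bois rings. The new point is that the \v{C}ech complex of $J$ deforms to a complex of left modules over the noncommutative algebra, and that this deformation is trivial as a complex of vector spaces. The last two theorems also rely on Gabber's integrability theorem \cite{Ga}.

We do not know whether Theorem~\ref{dmod} remains true when the Du Bois scheme is only assumed to be reduced.

\section{A criterion for the flatness of Ext}

Fix $k\geq1$ and let $\Lambda=K[t]/(t^k)$. For a $\Lambda$-module $N$ we set $\overline N=N/tN$. Let $A$ be a left and right Noetherian $\Lambda$-algebra which is free over $\Lambda$, and put $B=\overline A$. Let $M$ be a finitely generated left $A$-module which is free over $\Lambda$, and let $F\to M$ be a resolution by finitely generated free $A$-modules, with $F_0=A^s$. Then $\overline F$ is a free resolution of $\overline M$ over $B$.

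For a bounded complex $D$ of left $A$-modules, $\Ext^i_A(M,D)$ denotes the cohomology of the total complex of $\Hom_A(F,D)$. If $tD=0$, it is equal to $\Ext^i_B(\overline M,D)$. Restriction to $F_0$ defines the \emph{evaluation map}
\[
\Ext^i_A(M,D)\longrightarrow H^i(D)^s,
\]
which is natural in $D$.

\begin{Definition}\label{detect}
A complex $C\colon 0\to C^0\to\cdots\to C^r\to0$ of left $A$-modules \emph{detects} $M$ if the following conditions hold:
\begin{enumerate}
\item $C^0=A$, and $C\cong\overline C\otimes_K\Lambda$ as a complex of $\Lambda$-modules;
\item $\Ext^i_B(\overline M,\overline{C}{}^p)=0$ for all $i$ and all $p>0$;
\item the evaluation map $\Ext^i_B(\overline M,\overline C)\to H^i(\overline C)^s$ is injective for all $i$.
\end{enumerate}
\end{Definition}

Note that the isomorphism in (1) is not required to be $A$-linear.

\begin{Proposition}\label{flat}
Suppose that some complex detects $M$. Then $\Ext^i_A(M,A)$ is free over $\Lambda$ for all $i$, and the natural map
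\[
\Ext^i_A(M,A)/t\Ext^i_A(M,A)\longrightarrow\Ext^i_B(\overline M,B)
\]
is an isomorphism of right $B$-modules.
\end{Proposition}

\begin{proof}
Let $C$ detect $M$. By (1), the $t$-adic filtration of $C^p$ has all its factors isomorphic to $\overline{C}{}^p$. Hence (2) gives $\Ext^i_A(M,C^p)=0$ for all $i$ and all $p>0$. It follows that the projections $C\to C^0=A$ and $\overline C\to B$ induce isomorphisms on $\Ext_A^i(M,-)$. Multiplication by $t^{k-1}$ is an $A$-linear chain map $\overline C\to C$, and it yields the commutative diagram
\[
\begin{CD}
\Ext^i_A(M,B) @<{\cong}<< \Ext^i_A(M,\overline C) @>>> H^i(\overline C)^s\\
@VV{t^{k-1}}V @VV{t^{k-1}}V @VV{t^{k-1}}V\\
\Ext^i_A(M,A) @<{\cong}<< \Ext^i_A(M,C) @>>> H^i(C)^s.
\end{CD}
\]
The upper right arrow is injective by (3), and the right vertical arrow is injective by (1). Therefore the left vertical arrow is injective for all $i$.

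Let $G=\Hom_A(F,A)$. This is a complex of free $\Lambda$-modules, and we have just shown that $t^{k-1}\colon H^i(\overline G)\to H^i(G)$ is injective for all $i$. We claim that every cycle of $\overline G$ lifts to a cycle of $G$. Let $x\in G^i$ satisfy $dx=t^jy$ with $1\leq j<k$. Then $t^jdy=0$, so $dy\in tG$ and $\overline y$ is a cycle. Since $t^{k-1}y=d(t^{k-1-j}x)$, the class of $\overline y$ is zero. Write $y=dz+ty'$. Then $x-t^jz$ is congruent to $x$ modulo $t$, and $d(x-t^jz)=t^{j+1}y'$. Repeating this step proves the claim.

Now choose cycles of $G$ which lift a $K$-basis of $H(\overline G)$. They define a chain map $H(\overline G)\otimes_K\Lambda\to G$, where the source has zero differential. This map is a quasi-isomorphism modulo $t$. By the $t$-adic filtration it is a quasi-isomorphism, and both assertions follow.
\end{proof}

We apply the proposition to filtered algebras. Let $A$ be a $K$-algebra with an exhaustive filtration $A_{\leq0}\subset A_{\leq1}\subset\cdots$ such that $\gr A$ is left and right Noetherian. Let $M$ be a left $A$-module with a good filtration. We write $\widetilde A=\bigoplus_d A_{\leq d}\,t^d$ and $\widetilde M=\bigoplus_dM_{\leq d}\,t^d$ for the Rees algebra and the Rees module.

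\begin{Corollary}\label{filtered}
Suppose that for every $k$ the $\widetilde A/t^k\widetilde A$-module $\widetilde M/t^k\widetilde M$ is detected by some complex. Then each $\Ext^i_A(M,A)$ has a good filtration such that
\[
\gr\Ext^i_A(M,A)\cong\Ext^i_{\gr A}(\gr M,\gr A).
\]
If $A$ and $M$ are graded and are filtered by graded subspaces, then the filtration and the isomorphism respect this additional grading.
\end{Corollary}

\begin{proof}
Let $F$ be a graded resolution of $\widetilde M$ by finitely generated free $\widetilde A$-modules, and let $G=\Hom_{\widetilde A}(F,\widetilde A)$. The elements $t^k$ and $t-1$ are nonzerodivisors on $\widetilde A$ and $\widetilde M$. Hence $G/t^kG$ computes $\Ext$ over $\widetilde A/t^k\widetilde A$, and $G/(t-1)G$ computes $\Ext_A(M,A)$.

By Proposition~\ref{flat}, the map $H^i(G/t^kG)\to H^i(G/tG)$ is surjective for all $i$ and $k$. Each $G^i$ vanishes in low degrees. So in any fixed degree $H^i(G)$ and $H^i(G/t^kG)$ agree for large $k$, and $H^i(G)\to H^i(G/tG)$ is surjective. The long exact sequence now shows that $t$ is a nonzerodivisor on $E=H^i(G)$, and that $E/tE=\Ext^i_{\gr A}(\gr M,\gr A)$.

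Since $t-1$ is a nonzerodivisor on every graded module, we also have $E/(t-1)E=\Ext^i_A(M,A)$. A finitely generated graded module $E$ without $t$-torsion is the Rees module of a good filtration on $E/(t-1)E$. This gives the desired filtration. For the last assertion choose $F$ to be bigraded.
\end{proof}

\section{Extremal Betti numbers of left ideals}

In this section $K$ is any field and $<$ is a monomial order on $S=K[x_1,\ldots,x_n]$.

\begin{Definition}
A $K$-algebra $A$ generated by $x_1,\ldots,x_n$ is \emph{of solvable type} for $<$ if the ordered monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ form a $K$-basis of $A$, and
\begin{equation}\label{relations}
x_jx_i=q_{ij}x_ix_j+p_{ij}\qquad(i<j),
\end{equation}
where $q_{ij}\in K\setminus\{0\}$ and $p_{ij}$ is a linear combination of ordered monomials smaller than $x_ix_j$. If all monomials of the $p_{ij}$ have degree $2$, then we call $A$ \emph{graded}, with $\deg x_i=1$.
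\end{Definition}

These algebras are also known as PBW algebras or $G$-algebras. We recall the basic facts from \cite{KW} and \cite{BGV}. Each nonzero $f\in A$ has an initial monomial $\ini_<(f)\in S$, and $\ini_<(fg)=\ini_<(f)\ini_<(g)$. The initial monomials of the elements of a left ideal $L$ span an ideal $\ini_<(L)\subset S$, and $L$ has a finite Gr\"obner basis.

Let $B$ be the algebra defined by \eqref{relations} with all $p_{ij}=0$. It is a Noetherian domain with multiplication
\[
x^ax^b=\alpha(a,b)\,x^{a+b},\qquad\alpha(a,b)=\prod_{i<j}q_{ij}^{a_jb_i}.
\]
The function $\alpha$ is defined and bimultiplicative on $\ZZ^n\times\ZZ^n$. For $U\subset[n]$, let $B_U$ be obtained from $B$ by inverting the $x_i$ with $i\in U$. It has the basis $\{x^a\colon a_i\geq0\text{ for }i\notin U\}$, with the same multiplication rule. For a monomial ideal $J\subset S$, let $J_B\subset B$ be the ideal spanned by the same monomials.

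The next two lemmas are standard, see \cite{BGV} and \cite{Zh}. We include the short proofs.

\begin{Lemma}\label{weight}
Let $L\subset A$ be a left ideal and $J=\ini_<(L)$. There is $w\in\ZZ_{>0}^n$ such that the spaces $A_{\leq d}=\operatorname{span}\{x^a\colon w\cdot a\leq d\}$ form an algebra filtration with $\gr A=B$ and $\gr L=J_B$.
\end{Lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ be a Gr\"obner basis of $L$. Finitely many strict inequalities of a monomial order can be realized by a positive integral weight. So we may choose $w$ such that all monomials of $p_{ij}$ have smaller weight than $x_ix_j$, and $\ini_<(g_l)$ is the only monomial of maximal weight in $g_l$.

We rewrite a word in the $x_i$ by means of \eqref{relations}. Induction on the weight, and then on the number of inversions, shows that $x^ax^b-\alpha(a,b)x^{a+b}$ has weight less than $w\cdot(a+b)$. Hence $\gr A=B$, and clearly $J_B\subset\gr L$.

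Conversely, let $f\in L$. Subtracting left multiples of the $g_l$, we remove from $f$ all monomials belonging to $J$, in order of decreasing weight. This does not affect the terms of maximal weight of $f$ that lie outside $J$. The result is an element of $L$ with no monomial in $J$, so it is zero. Thus the form of maximal weight of $f$ lies in $J_B$.
\end{proof}

For a $\ZZ^n$-graded $S$-module $N$, let $N^\alpha$ be the same graded vector space with the left $B$-action $x^a*m=\alpha(a,\deg m)\,x^am$. This is an exact functor. We have $S^\alpha=B$ and $(S/J)^\alpha=B/J_B$, and the localization of $S$ at $\prod_{i\in U}x_i$ is sent to $B_U$.

\begin{Lemma}\label{twist}
Let $N$ be a finitely generated $\ZZ^n$-graded $S$-module, and $D$ a bounded complex of $\ZZ^n$-graded $S$-modules. There are isomorphisms of $\ZZ^n$-graded vector spaces $\Ext^i_S(N,D)\cong\Ext^i_B(N^\alpha,D^\alpha)$, natural in $N$ and $D$.
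\end{Lemma}

\begin{proof}
Let $\varphi\colon N\to N'$ be $S$-linear of degree $c$, and put $\varphi'(m)=\alpha(\deg m,c)\varphi(m)$. For $m$ of degree $b$, both $\varphi'(x^a*m)$ and $x^a*\varphi'(m)$ are equal to $\alpha(a,b)\alpha(a,c)\alpha(b,c)\,x^a\varphi(m)$. Thus $\varphi\mapsto\varphi'$ is a bijection $\Hom_S(N,N')_c\to\Hom_B(N^\alpha,N'^\alpha)_c$, and it is natural for maps of degree zero. Since twisting takes graded free resolutions to graded free resolutions, the lemma follows.
\end{proof}

Suppose that $A$ is graded. A finitely generated graded left $A$-module $M$ has a finite minimal graded free resolution, and hence graded Betti numbers. As usual, $\beta_{i,i+j}(M)\neq0$ is \emph{extremal} if $(i,j)$ is maximal, in the componentwise order, among the positions of nonzero Betti numbers \cite{BCP}.

\begin{Theorem}\label{main}
Let $A$ be an algebra of solvable type for $<$, and let $L\subsetneq A$ be a left ideal such that $J=\ini_<(L)$ is squarefree. Then
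\begin{enumerate}
\item[(a)] each $\Ext^i_A(A/L,A)$ has a good filtration with
\[
\gr\Ext^i_A(A/L,A)\cong\Ext^i_B(B/J_B,B),
\]
and as a graded vector space this module is $\Ext^i_S(S/J,S)$;
\item[(b)] $\GK\Ext^i_A(A/L,A)=\dim\Ext^i_S(S/J,S)$ for all $i$, and
\[
\projdim_AA/L=\projdim_SS/J;
\]
\item[(c)] if $A$ and $L$ are graded, then $A/L$ and $S/J$ have the same extremal Betti numbers, in position and value. In particular they have the same regularity.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Filter $A$ as in Lemma~\ref{weight}, and give $M=A/L$ the quotient filtration. Fix $k$, let $R=\widetilde A/t^k\widetilde A$, and let $z_i\in R$ be the class of $x_it^{w_i}$. The ordered monomials $z^a$ form a $\Lambda$-basis of $R$, and $\overline R=B$. By Corollary~\ref{filtered} and Lemma~\ref{twist} it suffices to find a complex which detects $\widetilde M/t^k\widetilde M$. The reduction of this module modulo $t$ is $B/J_B$.

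For $U\subset[n]$ let $\Sigma_U\subset R$ be the monoid generated by the $z_i$ with $i\in U$. The image of $u\in\Sigma_U$ in $B$ is a nonzero scalar multiple of a monomial. Hence $u$ is a nonzerodivisor on both sides, and $uR\subset Ru+tR$. It follows by induction on $j$ that
\[
u^jR\subset Ru+t^jR.
\]
For $j=k$ this is the left Ore condition, so the ring of fractions $R_U=\Sigma_U^{-1}R$ exists. Localization is exact, and therefore multiplication by $t^j$ identifies $B_U$ with $t^jR_U/t^{j+1}R_U$ for $j<k$. Consequently the ordered Laurent monomials
\[
z^a=z_1^{a_1}\cdots z_n^{a_n},\qquad a_i\geq0\text{ for }i\notin U,
\]
form a $\Lambda$-basis of $R_U$. For $U\subset U'$, the canonical ring homomorphism $R_U\to R_{U'}$ sends $z^a$ to $z^a$.

Let $m_1,\ldots,m_r$ be the monomial generators of $J$. For $T\subset[r]$, let $U(T)$ be the support of $\prod_{l\in T}m_l$. Define
\[
C^p=\bigoplus_{T\subset[r],\ |T|=p}R_{U(T)},
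\]
with the differential given by the canonical maps and the usual \v{C}ech signs. This is a complex of left $R$-modules with $C^0=R$. In the bases $z^a$ its differentials have entries $0$ and $\pm1$. So condition (1) of Definition~\ref{detect} holds.

Moreover $\overline C=\check C^\alpha$, where $\check C$ is the \v{C}ech complex of $S$ on $m_1,\ldots,m_r$. By Lemma~\ref{twist}, conditions (2) and (3) may be checked for $S/J$ and $\check C$. Condition (2) holds because $\Ext^i_S(S/J,S_m)=0$ for $m\in J$. The evaluation map in (3) is then the natural map $\Ext^i_S(S/J,S)\to H^i_J(S)$. This map is injective for every squarefree monomial ideal $J$, by \cite[Theorem 1.1]{Mu}.

\medskip
(b) The Gelfand--Kirillov dimension of a module is the growth rate of a good filtration, so the first equality follows from (a). Next, $\projdim_AM\leq\projdim_B\gr M<\infty$. Therefore $\projdim_AM$ is the largest $i$ with $\Ext^i_A(M,A)\neq0$. The same holds for $S/J$, and we apply (a) again.

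\medskip
(c) Put $e_{ij}=\dim_K\Ext^i_A(M,A)_{-i-j}$. By (a) and the last assertion of Corollary~\ref{filtered}, these numbers are the same for $M$ and for the $S$-module $S/J$. It remains to see that they determine the extremal Betti numbers. The argument is the same as in the commutative case.

Let $F$ be the minimal resolution of $M$, and let $F^*=\Hom_A(F,A)$. If $e_{ij}\neq0$, then $(F_i^*)_{-i-j}\neq0$, and so $\beta_{i,i+l}(M)\neq0$ for some $l\geq j$.

Now let $\beta_{i,i+j}(M)$ be extremal. Then $-i-j$ is the lowest degree of $F_i^*$, and this component has dimension $\beta_{i,i+j}(M)$. The module $F^*_{i+1}$ is also zero in degrees below $-i-j$. By minimality, the differentials entering and leaving $(F_i^*)_{-i-j}$ vanish. Thus $e_{ij}=\beta_{i,i+j}(M)$.

These two facts show that the extremal positions are the maximal pairs $(i,j)$ with $e_{ij}\neq0$, and that the extremal values are the corresponding $e_{ij}$.
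\end{proof}

The Weyl algebra $D_n$ is generated by $x_1,\ldots,x_n,\partial_1,\ldots,\partial_n$. It is of solvable type for every monomial order on $K[x,\xi]=K[x_1,\ldots,x_n,\xi_1,\ldots,\xi_n]$, where $\xi_i$ corresponds to $\partial_i$.

\begin{Corollary}\label{weyl}
Let $K$ have characteristic zero, and let $L\subsetneq D_n$ be a left ideal with a squarefree initial ideal $J$. Then $\depth K[x,\xi]/J\geq n$. If $L$ is holonomic, then $K[x,\xi]/J$ is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
The algebra $D_n$ has global dimension $n$, see \cite{Bj}. By Theorem~\ref{main}(b) we get $\projdim K[x,\xi]/J\leq n$, and the Auslander--Buchsbaum formula gives the inequality. If $L$ is holonomic, then $\dim K[x,\xi]/J=\GK D_n/L=n$.
\end{proof}

The hypothesis on $J$ is needed already for $n=1$. The annihilator $(x\partial-1,\partial^2)$ of the polynomial $x$ is holonomic. Its initial ideal is $(x\xi,\xi^2)$, and the quotient by this ideal has depth $0$.

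\medskip
As a graded example we consider binomial edge ideals. For $q\in K\setminus\{0\}$, the algebra $A_q$ of quantum $2\times n$ matrices is generated by $x_1,\ldots,x_n,y_1,\ldots,y_n$, subject to $x_iy_i=qy_ix_i$ and, for $i<j$,
\begin{gather*}
x_ix_j=qx_jx_i,\qquad y_iy_j=qy_jy_i,\qquad y_ix_j=x_jy_i,\\
x_iy_j-y_jx_i=(q-q^{-1})x_jy_i.
\end{gather*}
It is graded and of solvable type for the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. For a graph $G$ on $[n]$, let $L_G\subset A_q$ be the left ideal generated by the minors $[ij]=x_iy_j-qx_jy_i$, where $i<j$ and $\{i,j\}\in E(G)$. For $q=1$ this is the binomial edge ideal $J_G$ of \cite{HH}.

\begin{Corollary}
Let $G$ be a proper interval graph, labeled so that $i<j<l$ and $\{i,l\}\in E(G)$ imply $\{i,j\},\{j,l\}\in E(G)$. Then the extremal Betti numbers of $A_q/L_G$ do not depend on $q$. In particular, they are those of the quotient by $J_G$.
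\end{Corollary}

\begin{proof}
We have $\ini_<([ij])=x_iy_j$. By Theorem~\ref{main} it suffices to show that the generators of $L_G$ form a Gr\"obner basis. We use Buchberger's criterion \cite{KW}.

If two initial monomials share a variable, then the two edges lie in a triangle $i<j<l$ of $G$. Their $S$-polynomial is reduced by one of the identities
\[
x_i[jl]-qx_j[il]+q^2x_l[ij]=0,\qquad y_i[jl]-qy_j[il]+q^2y_l[ij]=0.
\]

Now let $f$ and $g$ be generators with coprime initial monomials. By the commutation rules for quantum minors \cite{KLR}, either $fg=cgf$ for a scalar $c$, or, up to order, $f=[ij]$ and $g=[hl]$ with $i<h<j<l$, and
\[
fg=q^2gf+(q^{-1}-q)[ih][jl].
\]
In the second case $\{j,l\}\in E(G)$ and $\ini_<([ih][jl])<\ini_<(fg)$. In both cases, splitting off the initial terms of the left factors writes the $S$-polynomial as a sum of left multiples of generators with initial monomials smaller than $\ini_<(fg)$.
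\end{proof}

\section{Du Bois characteristic schemes and coisotropic singularities}

In this section $K=\CC$, and $S$ is the coordinate ring of a smooth irreducible affine variety. If $S$ has a Poisson bracket, a reduced closed subscheme of $\Spec S$ is called \emph{coisotropic} if its ideal is closed under the bracket. The empty set is allowed. If the bracket is symplectic and $\dim S=2n$, then every component of a coisotropic subscheme has dimension at least $n$. The subscheme is \emph{Lagrangian} if all its components have dimension $n$.

For Du Bois singularities we refer to \cite{Ko}. They are reduced, and they include log canonical and semi-log canonical singularities \cite{KK1}, \cite{Ko}, as well as Stanley--Reisner rings \cite{Sc}. We need the following two results.

\begin{enumerate}
\item[(I)] \cite[Theorem B]{MSS} If $S/J$ is Du Bois, then $\Ext^i_S(S/J,S)\to H^i_J(S)$ is injective for all $i$.
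\item[(II)] \cite[Theorem II]{Ga} Let $A$ be an algebra which is free over $\CC[t]/(t^2)$, with $\overline A=S$. Define a bracket on $S$ by $ab-ba=t\{\overline a,\overline b\}$. If $N$ is a finitely generated $A$-module which is free over $\CC[t]/(t^2)$, then the support of $\overline N$ is coisotropic.
\end{enumerate}
Passing to the opposite ring shows that (II) holds for left and for right modules.

\begin{Definition}
A \emph{differential deformation} of $S$ over $\Lambda=\CC[t]/(t^k)$ is a $\Lambda$-algebra structure $A$ on $S\otimes\Lambda$ with $\overline A=S$, such that left multiplication by each element of $A$ is a differential operator on the $S$-module $S\otimes\Lambda$.
\end{Definition}

\begin{Proposition}\label{dubois}
Let $A$ be a differential deformation of $S$, and let $Z=\Spec S/J$ be Du Bois. Let $M$ be a finitely generated left $A$-module which is free over $\Lambda$, and assume that $\overline M$ is a projective $S/J$-module of positive rank at every point. Then
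\begin{enumerate}
\item[(a)] $M$ is detected by a complex;
\item[(b)] if $k\geq2$, the support of $\Ext^i_S(S/J,S)$ is coisotropic for all $i$;
\item[(c)] if moreover the bracket is symplectic and $\dim S=2n$, then $\depth\cO_{Z,z}\geq n$ for all closed points $z\in Z$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) A differential operator on $S\otimes\Lambda$ extends uniquely to a differential operator on each localization $S_f\otimes\Lambda$. The extension is compatible with sums, with composition and with further localization. Hence each $S_f\otimes\Lambda$ is a left $A$-module, and the localization maps are $A$-linear.

Let $\check C$ be the \v{C}ech complex of $S$ on generators of $J$. Then $C=\check C\otimes\Lambda$ is a complex of left $A$-modules with $C^0=A$ and $\overline C=\check C$. Condition (1) of Definition~\ref{detect} is clear, and (2) holds because $J\overline M=0$. The surjection $S^s\to\overline M$ factors through a surjection $(S/J)^s\to\overline M$, which splits. So the evaluation map is the composition
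\[
\Ext^i_S(\overline M,S)\longrightarrow\Ext^i_S(S/J,S)^s\longrightarrow H^i_J(S)^s
\]
of a split injection and a map which is injective by (I). This proves (3).

(b) Reducing modulo $t^2$, we may assume that $k=2$. By (a) and Proposition~\ref{flat}, the right $A$-module $N=\Ext^i_A(M,A)$ is free over $\Lambda$, and $\overline N=\Ext^i_S(\overline M,S)$. By (II) the support of $\overline N$ is coisotropic. It is equal to the support of $\Ext^i_S(S/J,S)$, since $\overline M$ is locally free of positive rank on $Z$.

(c) The support of $\Ext^i_S(S/J,S)$ has dimension at most $2n-i$. By (b) it is empty for $i>n$. Hence $\projdim_SS/J\leq n$, and the Auslander--Buchsbaum formula applies.
\end{proof}

\begin{Theorem}\label{dmod}
Let $X$ be a smooth complex variety of dimension $n$, and let $M$ be a coherent $\cD_X$-module. Assume that $M$ has a good filtration for which $\gr M$ is a vector bundle of positive rank on a Du Bois closed subscheme $Z\subset T^*X$. Then
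\begin{enumerate}
\item[(a)] locally on $X$, each $\Ext^i_{\cD_X}(M,\cD_X)$ has a good filtration with associated graded module $\Ext^i_{\gr\cD_X}(\gr M,\gr\cD_X)$;
\item[(b)] $\depth\cO_{Z,z}\geq n$ for all closed points $z\in Z$;
\item[(c)] if $M$ is holonomic, then $Z$ is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $X$ is affine and has \'etale coordinates $x_1,\ldots,x_n$. Let $A=\cD_X(X)$, with the order filtration, and let $S=\gr A=\cO(X)[\xi_1,\ldots,\xi_n]$. We identify $\widetilde A$ with $S[t]$ as a $\CC[t]$-module, by sending $f\cdot(t\partial)^a$ to $f\xi^a$.

Left multiplication by $f\in\cO(X)$ becomes multiplication by $f$. Left multiplication by $t\partial_i$ becomes $\xi_i+t\,\partial/\partial x_i$. These elements generate $\widetilde A$ over $\CC[t]$. So $\widetilde A/t^k\widetilde A$ is a differential deformation of $S$ for every $k$, and the induced bracket is the symplectic bracket of $T^*X$.

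Now (a) follows from Proposition~\ref{dubois}(a) and Corollary~\ref{filtered}, and (b) follows from Proposition~\ref{dubois}(c). If $M$ is holonomic, then $\dim Z\leq n$, and (c) follows from (b).
\end{proof}

In the last theorem no module is given, and we have to construct one. We call a scheme $Z$ \emph{$\mathbb{Q}$-Gorenstein} if it is reduced and equidimensional, satisfies $(S_2)$, is Gorenstein in codimension one, and some reflexive power $\omega_Z^{[r]}$ with $r>0$ is invertible. Log canonical and semi-log canonical varieties have this property. For smooth $Z$, the first order deformations used below are studied by Baranovsky, Ginzburg and Pecharich \cite{BGP}.

\begin{Theorem}\label{coiso}
Let $Y$ be a smooth complex Poisson variety, and let $Z\subset Y$ be a coisotropic subscheme which is $\mathbb{Q}$-Gorenstein and Du Bois. Then
\begin{enumerate}
\item[(a)] the locus where $Z$ is not Cohen--Macaulay is coisotropic in $Y$;
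\item[(b)] if $Y$ is symplectic of dimension $2n$, then $\depth\cO_{Z,z}\geq n$ for all closed points $z\in Z$.
\end{enumerate}
In particular, log canonical and semi-log canonical Lagrangian subschemes of a smooth symplectic variety are Cohen--Macaulay.
\end{Theorem}

\begin{proof}
We may assume that $Y=\Spec S$ and $Z=\Spec S/J$, and that $\omega_Z^{[r]}$ is generated by one section $\sigma$.

We first define the divergence of a derivation $\delta$ of $S/J$. It gives an infinitesimal automorphism of $Z$, and hence acts on $\omega_Z$ by an operator $\mathcal L_\delta$. On the smooth locus this is the Lie derivative. On the Gorenstein locus it induces an operator on $\omega_Z^{\otimes r}$, and there we write
\[
\mathcal L_\delta\sigma=r\dv(\delta)\,\sigma.
\]
The function $\dv(\delta)$ is regular outside a set of codimension two, so it lies in $S/J$ by $(S_2)$. It is $\CC$-linear in $\delta$, and
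\begin{equation}\label{div}
\dv(f\delta)=f\dv(\delta)+\delta(f).
\end{equation}
Indeed, \eqref{div} holds on the smooth locus, and $Z$ is reduced.

Since $\{J,J\}\subset J$, each $g\in J$ induces a derivation $\delta_g=\{g,-\}$ of $S/J$. For $f\in S$ we have $\delta_{fg}=f\delta_g$, because $g$ vanishes on $Z$. Define the $\CC$-linear map
\[
\varphi\colon J\to S/J,\qquad\varphi(g)=-\tfrac12\dv(\delta_g).
\]
By \eqref{div} it satisfies
\begin{equation}\label{phi}
\varphi(fg)=f\varphi(g)+\tfrac12\{f,g\}\quad\text{in }S/J.
\end{equation}

Let $A=S\oplus tS$, where $t^2=0$, with the product $f*g=fg+\tfrac t2\{f,g\}$. The product is associative because the bracket is a biderivation. So $A$ is a differential deformation of $S$, and it induces the given bracket. Put
\[
L=\{g+th\colon g\in J,\ h\in S,\ h+J=\varphi(g)\}.
\]
We have $tL=tJ=L\cap tA$. For $f\in S$ and $g+th\in L$, the element
\[
f*(g+th)=fg+t\bigl(fh+\tfrac12\{f,g\}\bigr)
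\]
belongs to $L$ by \eqref{phi}. Thus $L$ is a left ideal. The equality $tL=L\cap tA$ shows that $M=A/L$ is free over $\CC[t]/(t^2)$, and $\overline M=S/J$.

We can now apply Proposition~\ref{dubois}, and (b) follows at once. Let $c$ be the codimension of $Z$. The locus in (a) is the union of the supports of the modules $\Ext^i_S(S/J,S)$ with $i>c$. Each of these supports is coisotropic, and so is their union. The final assertion is (b) in the case $\dim Z=n$.
\end{proof}

\begin{Example}
Let $n=3$ and
\[
J=(x_1\xi_1,\ x_2\xi_2,\ x_3\xi_3,\ x_1x_2x_3,\ \xi_1\xi_2\xi_3)\subset\CC[x,\xi].
\]
The simplicial complex of $J$ is the boundary of an octahedron with two opposite triangles removed, so it is an annulus. The scheme $Z$ defined by $J$ is a union of six Lagrangian coordinate subspaces. It is Du Bois. The links of the vertices are paths, so $Z$ satisfies $(S_2)$ and is Gorenstein in codimension one. By Hochster's formula, $\depth\CC[x,\xi]/J=2$.

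Thus $J$ satisfies Bernstein's inequality, is closed under the Poisson bracket, and is equidimensional and connected in codimension one. Nevertheless, by Corollary~\ref{weyl} and Theorem~\ref{dmod}, it is neither an initial ideal nor the characteristic ideal of a left ideal of $D_3$. The example also shows that in Theorem~\ref{coiso} one cannot omit the condition that a power of $\omega_Z$ is invertible.
\end{Example}

\end{document}
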